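\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Strategy-Proof and Non-Wasteful Random Assignment Cannot Be Approximately Fair}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study random assignment of indivisible objects without imposing any fairness axiom. It is known that a strategy-proof mechanism which is efficient, or merely non-wasteful, cannot be exactly fair. We show that it cannot be approximately fair either. Let $n$ agents compete for the same $k$ objects. For every strategy-proof and ex-ante weakly non-wasteful mechanism, one further object can be added to the lists of $k$ agents so that the other $n-k$ agents receive less than one of the $k$ objects \emph{in total}. This bound is tight. The same conclusion holds for sd-efficient mechanisms when all objects are acceptable, even if agents report cardinal utilities. With outside options, four agents and five objects, every strategy-proof and ex-ante non-wasteful mechanism sometimes gives one of two identical agents their common first choice with certainty. Finally, in terms of worst-case size and welfare, strategy-proof and sd-efficient ordinal mechanisms are asymptotically no better than serial dictatorship, and hence worse than random serial dictatorship. The results rest on an exact identity for waste that holds for all strategy-proof and ex-post non-wasteful mechanisms.
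\end{abstract}

\section{Introduction}

School seats, dormitory rooms and public housing are commonly assigned without money. A serial dictatorship (SD) does so in a strategy-proof and efficient way. Its flaw is that, when everybody wants the same objects, the early agents get all of them. Lotteries are meant to repair this flaw. Random serial dictatorship (RSD) treats equals equally and is strategy-proof, but it is inefficient ex ante and may even leave a desired object unassigned. The probabilistic serial (PS) mechanism is fair and efficient in terms of stochastic dominance (sd), but it can be manipulated.

A line of impossibility theorems explains why nothing better has been found. No strategy-proof mechanism that treats equals equally is Pareto efficient with respect to cardinal utilities (Zhou, 1990), sd-efficient (Bogomolnaia and Moulin, 2001), or ex-ante non-wasteful (Martini, 2016). Nesterov (2017) and Anno (2024) obtain impossibilities for other fairness requirements, including the equal division lower bound. Basteck and Ehlers (2026) quantify the waste that fairness entails and show that RSD minimizes it in small markets.

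Each of these theorems imposes a fairness requirement exactly. They leave open whether a small concession would suffice. For instance, a strategy-proof and efficient mechanism might give identical agents nearly the same chances, or give everybody half of what equal division would give, or at least give everybody some chance of her first choice. Our purpose is to determine how much fairness is attainable. In the worst case there is almost none.

Suppose that $n$ agents want the same $k$ objects. Take any strategy-proof mechanism that is ex-ante weakly non-wasteful, which is the weakest ex-ante notion in Basteck and Ehlers (2026). We show that one can add a single spare object to the lists of $k$ agents so that the remaining $n-k$ agents share less than one of the $k$ objects in expectation (Theorem \ref{main}). With $1000$ agents and $500$ objects, a fair lottery would give $250$ objects to these $500$ agents, and SD would give them none. The mechanism gives them less than one. The theorem assumes no equal treatment, neutrality, non-bossiness or invariance, and its bound is tight. Theorem \ref{cardinal} reaches the same conclusion for sd-efficient mechanisms when all objects are acceptable, even if they elicit cardinal utilities.

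The impossibilities of Bogomolnaia and Moulin and of Martini follow in a few lines. So does the incompatibility of equal treatment of equals, strategy-proofness and ex-ante weak non-wastefulness, which Basteck and Ehlers (2026) pose as an open question. Removing waste also has a cost beyond fairness. It lowers the guaranteed share of assigned agents from the $1-1/e$ of RSD to $1/2$. Likewise, sd-efficiency lowers the welfare guarantee of strategy-proof ordinal mechanisms from order $1/\sqrt n$ to order $1/n$.

We then turn to exact statements. With four agents and five objects, at some profile a tie between two identical agents is broken with no lottery at all (Theorem \ref{zero}). Under bounded invariance, at \emph{every} profile with a common set of top objects, the lottery for these objects has a single winner or a single loser (Theorem \ref{one}).

All results come from one identity (Theorem \ref{identity}). Let each of the $n$ agents append the spare object to her list independently with probability $t$. Then every strategy-proof and ex-post non-wasteful mechanism leaves this object unassigned with probability exactly $(1-t)^{n-k}$.

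It is known that RSD is not the only strategy-proof and ex-post efficient mechanism that treats equals equally (Erdil, 2014; Basteck and Ehlers, 2025; Ben Zaquen and Holzman, 2026; Cs\'aji and Pej\'o, 2026). The identity isolates a quantity on which all such mechanisms, and all unfair ones, have to agree. Its proof uses alternating sums over reports, a device familiar from the study of budget balance in Groves mechanisms (Walker, 1980). Profiles that differ only in the position of one object were used by Chang and Chun (2017) to sharpen the theorem of Bogomolnaia and Moulin. Hierarchical structure theorems are known for deterministic mechanisms under neutrality and non-bossiness (Svensson, 1999), and for random mechanisms under a more demanding efficiency notion and further axioms (Heo, Manjunath and Alva, 2025).

Section \ref{model} sets up the model and Section \ref{waste} states the identity. Section \ref{nonwasteful} treats non-wasteful mechanisms, and Section \ref{acceptable} treats cardinal mechanisms when all objects are acceptable. Section \ref{exact} gives the exact results and Section \ref{conclusion} concludes. Longer proofs are in the Appendix.

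\section{Model}\label{model}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $O$ of $m$ objects. A preference $R_i$ of agent $i$ is a list of her acceptable objects from best to worst. She prefers every listed object to being unassigned, and being unassigned to every other object.\footnote{If a mechanism also elicits the ranking of unacceptable objects, fix one such ranking for each list and apply our results to the restricted mechanism.} A \textsl{top set} of $R_i$ is the set of objects in an initial segment of the list.

An assignment gives each agent at most one object from her list and each object to at most one agent. A mechanism $f$ maps every profile $R=(R_i)_{i\in N}$ to a lottery over assignments. We write $f_{io}(R)$ for the probability that $i$ receives $o$, and $f_{iK}(R)=\sum_{o\in K}f_{io}(R)$ for $K\subseteq O$. The probabilities that agent $i$ and object $o$ are unassigned are $f_{ii}(R)$ and $f_{oo}(R)$. We write $x_+=\max\{x,0\}$.

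The mechanism is \textsl{strategy-proof} if $f_{iK}(R)\geq f_{iK}(R_i',R_{-i})$ for all $R$, $i$, $R_i'$ and all top sets $K$ of $R_i$. This implies
\begin{equation}\label{sp}
f_{iK}(R)=f_{iK}(R_i',R_{-i})\quad\text{if $K$ is a top set of both $R_i$ and $R_i'$.}
\end{equation}
It satisfies \textsl{equal treatment of equals} if agents with the same preference receive each object with the same probability. It is \textsl{sd-efficient} if at no profile another lottery weakly raises every agent's probability of each of her top sets, and strictly raises one of these probabilities.\medskip

\noindent\textbf{Ex-ante non-wastefulness:} If $f_{oo}(R)>0$, then no agent has a positive probability of an outcome that she ranks below $o$.\medskip

\noindent\textbf{Ex-ante weak non-wastefulness:} If $f_{oo}(R)>0$, then $f_{ii}(R)=0$ for every agent $i$ who accepts $o$.\medskip

The first notion is due to Erdil (2014) and the second to Basteck and Ehlers (2026). Sd-efficiency implies the first, and the first implies the second. \textsl{Ex-post (weak) non-wastefulness} imposes the respective condition on each assignment in the support of $f(R)$, and it follows from its ex-ante counterpart. As in Basteck and Ehlers (2026), $f$ is \textsl{$q$-object-wasteful} if for some $R$ and $o$, both $f_{oo}(R)$ and the sum of $f_{ii}(R)$ over the agents who accept $o$ are at least $q$.

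We work with profiles at which groups of agents compete for scarce objects.

\begin{definition}
A profile $R$ is \emph{segmented} if there are disjoint groups $N_1,\ldots,N_r\subseteq N$, disjoint sets $K_1,\ldots,K_r\subseteq O$, and a \emph{spare object} $c\notin K:=\bigcup_sK_s$ such that
\begin{itemize}
\item[(i)] $n_s:=|N_s|>k_s:=|K_s|\geq1$ for every $s$;
\item[(ii)] each member of $N_s$ accepts exactly the objects in $K_s$, in any order;
\item[(iii)] no agent outside $G:=\bigcup_sN_s$ accepts an object in $K\cup\{c\}$.
\end{itemize}
\end{definition}

Let $k=|K|$. The leading case is a single group $N_1=N$. For $T\subseteq G$, let $R^T$ be the profile at which the members of $T$ append $c$ to their lists.

Sometimes we also fix, for each $i\in G$, two \textsl{fallback lists} $Z_i$ and $Z_i'$ of objects outside $K\cup\{c\}$. Then at $R^T$ agent $i$ reports the concatenation $(R_i,c,Z_i')$ if $i\in T$, and $(R_i,Z_i)$ if $i\in G\setminus T$. Fallback lists are empty unless they are mentioned. Finally, for $S\subseteq T$, let $R^{T,S}$ arise from $R^T$ when each $i\in S$ reports $(c,R_i)$ instead.

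\section{The Waste of a Spare Object}\label{waste}

Let agents $1$ and $2$ accept only $a$, and agents $3$ and $4$ only $b$. When $1$ and $3$ append $c$, we obtain
\[
\begin{array}{cccc}
RSD(R^{\{1,3\}}) & a & b & c\\ \hline
ac & \frac12 & 0 & \frac38\\
a & \frac12 & 0 & 0\\
bc & 0 & \frac12 & \frac38\\
b & 0 & \frac12 & 0
\end{array}.
\]
Basteck and Ehlers (2026) observe that at such a profile both RSD and random deferred acceptance waste $\frac14$ of $c$. There are four ways to choose one agent from each pair, so for these mechanisms the four wasted shares add up to one. Under a fixed SD they also add up to one, since $c$ is unassigned precisely when the two winners are chosen. Our first theorem shows that this is a general law.

\begin{theorem}\label{identity}
Let $f$ satisfy strategy-proofness and ex-post non-wastefulness. For every segmented profile $R$, all fallback lists, and all integers $0\leq j_s\leq n_s$,
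\[
\sum_{T\subseteq G:\ |T\cap N_s|=j_s\ \forall s}f_{cc}(R^T)\;=\;\prod_{s=1}^r\binom{k_s}{j_s}.
\]
\end{theorem}

The formula would be evident if the lottery over the $k$ winners of $K$ did not depend on $T$. But a mechanism may choose a different lottery for each $T$, since strategy-proofness only stops an agent from changing her own chance.

The proof lets each agent use four reports: her list, her list followed by $c$, $c$ followed by her list, and $c$ alone. By (\ref{sp}), her shares at these reports satisfy a linear relation. Summing the relation over agents and reports with suitable signed weights eliminates every term that depends on the mechanism.

A first consequence concerns fair mechanisms.

\begin{corollary}\label{corwaste}
Let $\ell\geq2$, $n\geq\ell^2$ and $m\geq\ell^2-\ell+1$. If $f$ satisfies equal treatment of equals, strategy-proofness and ex-post non-wastefulness, then $f$ is $(1-1/\ell)^\ell$-object-wasteful.
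\end{corollary}

\pf Take $\ell$ groups, each consisting of $\ell$ identical agents who accept $\ell-1$ objects. There are $\ell^\ell$ sets $T$ with one agent from each group. By Theorem \ref{identity}, one of them has $f_{cc}(R^T)\geq(1-1/\ell)^\ell$.

If $i\in T$ drops $c$, she is identical to the rest of her group, whose objects are fully assigned. Hence $f_{iK}(R^T)=1-1/\ell$ by (\ref{sp}). In expectation, then, exactly one member of $T$ receives no object in $K$. Since only members of $T$ accept $c$, we get $\sum_{i\in T}f_{ii}(R^T)=f_{cc}(R^T)$.\qed

For $\ell=2$ this is the bound $\frac14$ of Basteck and Ehlers (2026, Theorem 2(ii)), with ex-post efficiency weakened to ex-post non-wastefulness. In large markets the bound rises towards $1/e$.

\section{Non-Wasteful Mechanisms}\label{nonwasteful}

We now drop fairness and forbid waste. Our main result says that a fixed set of $k$ agents then takes all but a fraction of one of the $k$ contested objects.

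\begin{theorem}\label{main}
Let $f$ be strategy-proof and let $R$ be a segmented profile.
\begin{itemize}
\item[(i)] If $f$ is ex-ante weakly non-wasteful, then there are $S\subseteq T\subseteq G$ with $|T\cap N_s|=k_s$ for all $s$ such that
\[
\sum_{i\in T}f_{iK}(R^{T,S})>k-1\quad\text{and hence}\quad\sum_{i\in G\setminus T}f_{iK}(R^{T,S})<1.
\]
\item[(ii)] If $f$ is ex-ante non-wasteful, then this holds with $S=\emptyset$ and $f_{cc}(R^T)>0$, for any fallback lists.
\end{itemize}
\end{theorem}

Part (ii) follows quickly from the identity. For any $T$, let $U$ be the expected number of members of $T$ who receive no object in $K\cup\{c\}$ at $R^T$. Only members of $T$ accept $c$, so
\begin{equation}\label{account}
f_{cc}(R^T)-U=\sum_{i\in T}f_{iK}(R^T)-|T|+1.
\end{equation}
Under ex-ante non-wastefulness, $f_{cc}(R^T)$ and $U$ are not both positive. Thus
\begin{equation}\label{kink}
f_{cc}(R^T)=\Big(\sum_{i\in T}f_{iK}(R^T)-|T|+1\Big)_+.
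\end{equation}
Theorem \ref{identity} with $j_s=k_s$ provides a set $T$ with $f_{cc}(R^T)>0$, and (\ref{kink}) proves (ii). Part (i) is proved in the Appendix.

The bound of one object cannot be lowered, because a single object can be raffled among any number of agents.

\begin{proposition}\label{tight}
Let $n>k\geq1$ and $m>k$. There are a strategy-proof and ex-ante non-wasteful mechanism $f$ and a segmented profile $R$ with a single group $N$ and $|K|=k$ such that, for all $S\subseteq T\subseteq N$ with $|T|=k$,
\[
\sum_{i\in N\setminus T}f_{iK}(R^{T,S})\geq1-\frac1{n-k+1}.
\]
\end{proposition}

Applying Theorem \ref{main} to groups of two gives the following.

\begin{corollary}\label{cortwins}
Let $f$ be strategy-proof and let $r\geq2$.
\begin{itemize}
\item[(i)] If $n\geq2r$, $m\geq r+1$ and $f$ is ex-ante weakly non-wasteful, then at some profile two agents have the same preference, and one of them receives their first choice with probability greater than $1-1/r$.
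\item[(ii)] If $n=m=2r$ and $f$ is ex-ante non-wasteful, then at some profile all $n$ agents can be assigned, but $f$ assigns fewer than $n/2+1$ in expectation.
\end{itemize}
\end{corollary}

\pf Take $r$ groups of two agents with $K_s=\{a_s\}$.

(i) By Theorem \ref{main}(i), some $i\in T$ receives the object of her group with probability greater than $1-1/r$. If she lists only this object, as her partner does, strategy-proofness gives her at least the same probability.

(ii) Let the remaining objects be $c,z_2,\ldots,z_r$. Put $Z_i'=(z_s)$ for $i\in N_s$ and $s\geq2$, and leave all other fallback lists empty. Take $T$ from Theorem \ref{main}(ii). At $R^T$ everybody can be assigned, by giving $a_1,\ldots,a_r$ to the agents outside $T$. But $f_{cc}(R^T)>0$, so no $z_s$ is ever assigned, and the expected size is at most $r+1-f_{cc}(R^T)$.\qed

For $r=2$, part (i) shows that equal treatment of equals, strategy-proofness and ex-ante weak non-wastefulness are incompatible whenever $n\geq4$ and $m\geq3$. This answers the question in Section 6 of Basteck and Ehlers (2026), and it implies both their Corollary 3 and the theorem of Martini (2016).

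Regarding (ii), every weakly non-wasteful assignment is a maximal matching and so has at least half the maximum size. Hence $\frac12$ is, in the limit, the best size guarantee of a strategy-proof and ex-ante non-wasteful mechanism, and SD attains it. In contrast, both the wasteful RSD (Krysta et al., 2019) and the manipulable PS (Bogomolnaia and Moulin, 2015) guarantee $1-1/e$.

\begin{remark}\rm
A small amount of waste does not help. Let $q=1/\prod_s\binom{n_s}{k_s}$, and let $f$ be strategy-proof, ex-post non-wasteful and not $q$-object-wasteful. By Theorem \ref{identity}, some $T$ with $|T\cap N_s|=k_s$ for all $s$ has $f_{cc}(R^T)\geq q$. Then $U<q$, and (\ref{account}) again gives $\sum_{i\in T}f_{iK}(R^T)>k-1$.
\end{remark}

\section{Cardinal Mechanisms without Outside Options}\label{acceptable}

In the models of Hylland and Zeckhauser (1979), Zhou (1990) and Bogomolnaia and Moulin (2001), every agent receives an object. If $m=n$, nothing can be wasted. We show that sd-efficiency then has the same effect as non-wastefulness, and that eliciting preference intensities does not change this.

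Let $m\geq n$. A \textsl{cardinal mechanism} maps each profile $u=(u_i)_{i\in N}$ of injective utility functions $u_i:O\to\mathbb R$ to a lottery over assignments in which every agent receives an object. It is \textsl{strategy-proof} if reporting $u_i$ always maximizes the expectation of $u_i$. It is \textsl{sd-efficient} if $f(u)$ is sd-efficient for the rankings induced by $u$, which is weaker than ex-ante Pareto efficiency. A mechanism that uses only the rankings is \textsl{ordinal}, and for ordinal mechanisms these definitions are the usual ones.

\begin{theorem}\label{cardinal}
Let $m\geq n$, and let $f$ be a strategy-proof and sd-efficient cardinal mechanism. For every $K\subseteq O$ with $1\leq k=|K|\leq n-2$, there are a set $T$ of $k$ agents and a profile $u$ such that all agents rank the objects in $K$ at the top and in the same order, and
\[
\sum_{i\in N\setminus T}f_{iK}(u)<1.
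\]
Moreover, the agents in $N\setminus T$ can be taken to have a common utility function that is arbitrarily close to the indicator function of $K$.
\end{theorem}

For ordinal mechanisms, the case $k=2$ contains the theorem of Bogomolnaia and Moulin (2001).\footnote{In the proof, all agents outside $T$ have one ranking and all members of $T$ have another. Let the members of $T$ switch from the first ranking to the second, one at a time. By equal treatment, (\ref{sp}) and induction, everybody keeps the probability $2/n$ for $K$. But $(n-2)\cdot 2/n\geq1$ for $n\geq4$.} Larger values of $k$ show that no approximate version of the usual fairness requirements survives.

\begin{corollary}\label{corcard}
Let $m=n\geq4$, and let $f$ be a strategy-proof and sd-efficient cardinal mechanism.
\begin{itemize}
\item[(i)] At some profile, some agent receives one of her $\lfloor n/2\rfloor$ best objects with probability less than $2/n$.
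\item[(ii)] For $1\leq k\leq n-2$ and $\delta>0$, at some profile two agents have the same utility function, one receives one of their $k$ best objects with probability greater than $1-1/k-\delta$, and the other with probability at most $k/(n-k)$.
\item[(iii)] If $f$ is ordinal and utilities are normalized to have minimum $0$ and maximum $1$, then the worst-case ratio of the expected sum of utilities under $f$ to the maximal sum is at most $2/\lfloor n/2\rfloor$.
\end{itemize}
\end{corollary}

\pf (i) Apply Theorem \ref{cardinal} with $k=\lfloor n/2\rfloor$.

(ii) Let the common utility function of $N\setminus T$ be within $\delta/2$ of the indicator of $K$. By sd-efficiency $K$ is fully assigned, so some $i\in T$ has $f_{iK}(u)>1-1/k$. If her utility function is replaced by the common one, then by strategy-proofness this probability falls by at most $\delta$. One of the $n-k$ agents outside $T$ receives at most $k/(n-k)$ of $K$.

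(iii) Let $k=\lfloor n/2\rfloor$ and keep the rankings from Theorem \ref{cardinal}. Let the members of $T$ value their common first choice at $1$ and every other object at almost $0$. Let the other agents value the objects in $K$ at almost $1$ and the rest at almost $0$. Up to arbitrarily small errors, $f$ yields a sum of at most $2$, while giving $K$ to agents outside $T$ yields $k$.\qed

Thus no fixed positive fraction of the equal division lower bound can be guaranteed as $n$ grows. By (ii) with $k$ close to $\sqrt n$, the gap between two identical agents tends to one. The ratio in (iii) is at least $1/n$ for SD, and it is of order $1/\sqrt n$ for RSD (Filos-Ratsikas, Frederiksen and Zhang, 2014).

\section{Ties Broken without a Lottery}\label{exact}

We return to the model of Section \ref{model}. The preceding results leave room for a mechanism that gives everybody a small positive chance. Five objects suffice to rule this out.

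\begin{theorem}\label{zero}
Let $n\geq4$ and $m\geq5$. If $f$ satisfies strategy-proofness and ex-ante non-wastefulness, then at some profile two agents have the same preference, nobody else accepts their first choice, and one of the two receives it with probability one.
\end{theorem}

Four agents are needed, because RSD is ex-ante non-wasteful with three (Martini, 2016).

So far we have found an unfair profile near each segmented one. Either of two standard axioms lets us say more. A mechanism is \textsl{neutral} if renaming the objects in all lists renames them in the same way in the assignment probabilities. It is \textsl{boundedly invariant} (Bogomolnaia and Heo, 2012; Basteck and Ehlers, 2025) if, whenever an agent changes her list below a listed object $o$, all agents' probabilities for $o$ stay the same.

\begin{theorem}\label{one}
Let $f$ satisfy strategy-proofness and ex-ante non-wastefulness. Suppose that one of the following holds.
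\begin{itemize}
\item[(i)] $f$ is boundedly invariant, $G=N$, and $R$ is any profile at which a set $K$ with $1\leq|K|<\min\{n,m\}$ is a top set of every agent.
\item[(ii)] $f$ is neutral, and $R$ arises from a segmented profile when each $i\in G$ appends an object $z_i\neq c$ that nobody else accepts.
\end{itemize}
Let $F=\{i\in G:0<f_{iK}(R)<1\}$. If $F\neq\emptyset$, then
\[
\sum_{i\in F}f_{iK}(R)=1\qquad\text{or}\qquad\sum_{i\in F}\big(1-f_{iK}(R)\big)=1.
\]
\end{theorem}

In words, among the agents whose success is uncertain, exactly one wins or exactly one loses. In case (ii), it follows that all of them belong to the same group. So among any number of unrelated ties, at most one is broken by lottery.

\begin{corollary}\label{corrank}
Let $m\geq n$, and let $f$ be strategy-proof, ex-ante non-wasteful and boundedly invariant. Suppose that all agents list all objects in the same order, and let $\rho_i$ be the random rank of the object that $i$ receives. Then there are integers $r_1,\ldots,r_n$ with $\sum_i\mathbb E|\rho_i-r_i|\leq n-1$.
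\end{corollary}

\pf By non-wastefulness $\rho_i\leq n$. Let $\pi_i^k=\Pr(\rho_i\leq k)$, and let $r_i$ be the least $k$ with $\pi_i^k\geq\frac12$. Then $\mathbb E|\rho_i-r_i|=\sum_{k=1}^{n-1}\min\{\pi_i^k,1-\pi_i^k\}$. By Theorem \ref{one}(i), $\sum_i\min\{\pi_i^k,1-\pi_i^k\}\leq1$ for each $k<n$.\qed

Hence chance moves the average agent by less than one rank, compared with about $n/4$ ranks under a fair lottery. Theorem \ref{one}(i) and Corollary \ref{corrank} also hold for strategy-proof, sd-efficient and boundedly invariant ordinal mechanisms in the model of Section \ref{acceptable}, as we verify in the Appendix.

\section{Conclusion}\label{conclusion}

The conflict between strategy-proofness, efficiency and fairness is not symmetric. If fairness and strategy-proofness are kept exact, efficiency can be approached in markets with many copies of each object (Che and Kojima, 2010). If efficiency and strategy-proofness are kept exact, fairness cannot be approached: in the worst case, the mechanism is within one object of a serial dictatorship. The waste of RSD is therefore the price of using lotteries in any substantial way, and this supports the approach of Basteck and Ehlers (2026), who accept waste and seek to minimize it.

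We have not characterized all strategy-proof and sd-efficient mechanisms. We also do not know whether an exact zero, as in Theorem \ref{zero}, must occur when $m=n$ and all objects are acceptable.

\appendix
\begin{center}\textbf{APPENDIX.}\end{center}

\section{Proof of Theorem \ref{identity}}

We begin with an algebraic lemma. Its error term is needed only for Theorem \ref{cardinal}.

Let $G$ be partitioned into groups $N_s$ of size $n_s$, and let $1\leq k_s<n_s$. Each agent has a type in $X\cup\{*\}$, where $X$ is finite, and she is \textsl{active} if her type is in $X$. For each type profile $\sigma$, we are given real numbers $\kappa_i(\sigma)$ and $\gamma_i(\sigma)$. In the applications these are agent $i$'s shares of $K$ and of $c$. Let $w(\sigma)=1-\sum_{i\in G}\gamma_i(\sigma)$, and let $J_s(\sigma)$ be the set of active members of $N_s$. Consider the following conditions.
\begin{itemize}
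\item[(A)] If some agent has type $*$, then $w(\sigma)=0$.
\item[(B)] If $|J_s(\sigma)|>k_s$, then $\sum_{i\in J_s(\sigma)}\kappa_i(\sigma)=k_s$. If $|J_s(\sigma)|\leq k_s$, then $\kappa_i(\sigma)+\gamma_i(\sigma)=1$ for all $i\in J_s(\sigma)$.
\item[(C)] For each $s$ there are a number $t_s\neq1$ and weights $\theta_s:X\to\mathbb R$ with sum zero such that, for all $i\in N_s$ and all $\sigma_{-i}$,
\[
\Big|\sum_{x\in X}\theta_s(x)\,(\gamma_i+t_s\kappa_i)(x,\sigma_{-i})+(1-t_s)\,\gamma_i(*,\sigma_{-i})\Big|\leq\varepsilon .
\]
\end{itemize}

\begin{lemma}\label{algebra}
Under \emph{(A)}, \emph{(B)} and \emph{(C)},
\[
\sum_{\sigma\in X^G}w(\sigma)\prod_s\prod_{i\in N_s}\theta_s(\sigma_i)=\prod_s(1-t_s)^{n_s-k_s}+O(\varepsilon).
\]
The implied constant depends only on $|G|$, the numbers $t_s$, and an upper bound on the sums $\sum_x|\theta_s(x)|$.
\end{lemma}

\pf Fix a group $N_s$ and the types of all agents outside it. Write $t=t_s$ and $\theta=\theta_s$. For $J\subseteq N_s$ and a function $\varphi$ of the types in $N_s$, let
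\[
M_J\varphi=\sum_{\sigma_J\in X^J}\varphi(\sigma_J,*_{N_s\setminus J})\prod_{i\in J}\theta(\sigma_i).
\]
If $J\neq\emptyset$, then $M_J$ sends constant functions to zero. Let $\Gamma_J=\sum_{i\in J}M_J\gamma_i$.

Apply (C) to an agent $i\in J$, sum with weights $\theta$ over the types of the other members of $J$, and then sum over $i\in J$. This gives
\[
\Gamma_J+t\sum_{i\in J}M_J\kappa_i=-(1-t)\sum_{i\in J}M_{J\setminus\{i\}}\gamma_i+O(\varepsilon).
\]
By (B), the left side equals $\Gamma_J$ if $|J|>k_s$, and $(1-t)\Gamma_J$ if $1\leq|J|\leq k_s$. Put $\lambda_j=(1-t)^{n_s-\max\{j,k_s\}}$. In both cases we obtain
\[
\lambda_{|J|}\Gamma_J=-\lambda_{|J|-1}\sum_{i\in J}M_{J\setminus\{i\}}\gamma_i+O(\varepsilon).
\]
Summing over all nonempty $J$ and reindexing the right side yields
\[
\sum_{J\subseteq N_s}\lambda_{|J|}\sum_{i\in J}M_J\gamma_i=-\sum_{J\subseteq N_s}\lambda_{|J|}\sum_{i\in N_s\setminus J}M_J\gamma_i+O(\varepsilon).
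\]
Thus the linear functional $E_s=\sum_{J\subseteq N_s}\lambda_{|J|}M_J$ satisfies
\[
E_s\Big(\sum_{i\in N_s}\gamma_i\Big)=O(\varepsilon)\qquad\text{and}\qquad E_s1=\lambda_0=(1-t_s)^{n_s-k_s},
\]
whatever the types outside $N_s$ are.

The functionals $E_s$ act on disjoint sets of variables, so they commute. Their product $E$ therefore satisfies $Ew=\prod_s(1-t_s)^{n_s-k_s}+O(\varepsilon)$. By (A), the only term of $Ew$ that can be nonzero has $J=N_s$ in every group. Since $\lambda_{n_s}=1$, this term is the sum in the statement.\qed

\begin{lemma}\label{ordinal}
Let $f$ be strategy-proof and let $R$ be segmented. Suppose that $f$ is ex-post non-wasteful, or that $f$ is ex-post weakly non-wasteful and all fallback lists are empty. Then for all $t_1,\ldots,t_r\neq1$,
\[
\sum_{S\subseteq T\subseteq G}(-1)^{|S|}f_{cc}(R^{T,S})\prod_st_s^{|(T\setminus S)\cap N_s|}(1-t_s)^{|N_s\setminus T|}=\prod_s(1-t_s)^{n_s-k_s}.
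\]
\end{lemma}

\pf Let $X=\{0,1,2\}$. The types of agent $i\in N_s$ stand for the following reports and carry the following weights:
\[
\begin{array}{c|cccc}
\text{type} & 0 & 1 & 2 & *\\ \hline
\text{report} & (R_i,Z_i) & (R_i,c,Z_i') & (c,R_i) & (c)\\
\theta_s & 1-t_s & t_s & -1 &
\end{array}
\]
Agents outside $G$ keep their reports. Let $\kappa_i=f_{iK_s}$ and $\gamma_i=f_{ic}$, so that $w=f_{cc}$. We verify the conditions of Lemma \ref{algebra} with $\varepsilon=0$.

(A) If $c$ were unassigned, an agent of type $*$ would be unassigned as well, contradicting ex-post weak non-wastefulness.

(B) Consider an assignment in the support. Only members of $J_s$ accept objects in $K_s$. Under either hypothesis, if an object in $K_s$ is unassigned, then every member of $J_s$ holds an object in $K_s\cup\{c\}$. If $|J_s|>k_s$, at least $k_s$ of them would then hold objects in $K_s$, which is impossible. So $K_s$ is fully assigned. If $|J_s|\leq k_s$ and a member of $J_s$ holds no object in $K_s$, then some object in $K_s$ is unassigned, and so she holds $c$.

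(C) Fix $i\in N_s$ and $\sigma_{-i}$, and write $t=t_s$. By (\ref{sp}), agent $i$ has the same probability $y$ for $K_s$ at types $0$ and $1$. She has the same probability $z$ for $K_s\cup\{c\}$ at types $1$ and $2$, and the same probability $x$ for $c$ at types $2$ and $*$. So $(\kappa_i,\gamma_i)$ equals $(y,0)$, $(y,z-y)$ and $(z-x,x)$ at types $0$, $1$ and $2$. The weighted sum of $\gamma_i+t\kappa_i$ is
\begin{equation}\label{three}
(1-t)\,ty+t\,(z-y+ty)-\big(x+t(z-x)\big)=-(1-t)\,x,
\end{equation}
as required.\qed

\noindent\textbf{Proof of Theorem \ref{identity}.} By ex-post non-wastefulness, $f_{cc}(R^{T,S})=0$ whenever $S\neq\emptyset$. Divide the identity of Lemma \ref{ordinal} by $\prod_s(1-t_s)^{n_s}$ and put $\tau_s=t_s/(1-t_s)$. This gives
\[
\sum_{T\subseteq G}f_{cc}(R^T)\prod_s\tau_s^{|T\cap N_s|}=\prod_s(1+\tau_s)^{k_s}
\]
for all $\tau_s>0$. Comparing coefficients proves the theorem.\qed

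\section{Proof of Theorem \ref{main}(i)}

Suppose that $f_{cc}(R^{T,S})>0$. By ex-ante weak non-wastefulness, every member of $T$ is assigned with probability one. In an assignment that leaves $c$ unassigned, all of them hold objects in $K$. Hence $|T\cap N_s|\leq k_s$ for all $s$. Moreover,
\begin{equation}\label{weak}
\sum_{i\in T}f_{iK}(R^{T,S})=|T|-1+f_{cc}(R^{T,S})>|T|-1.
\end{equation}
In Lemma \ref{ordinal}, set all $t_s$ equal to $t$ and divide by $(1-t)^{|G|-k}$. Only sets with $|T|\leq k$ contribute. Letting $t\to1$, we obtain
\[
\sum_{S\subseteq T\subseteq G,\ |T|=k}(-1)^{|S|}f_{cc}(R^{T,S})=1.
\]
So $f_{cc}(R^{T,S})>0$ for some $S\subseteq T$ with $|T|=k$. Then $|T\cap N_s|=k_s$ for all $s$, and (\ref{weak}) is the claim.\qed

\section{Proof of Proposition \ref{tight}}

Fix an object $a$. Every other object gives priority to the agents in the order $1,\ldots,n$, while the priority order of $a$ is drawn uniformly at random. Let $f$ select the outcome of agent-proposing deferred acceptance.

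For each draw the outcome is stable: no agent prefers an object that is unassigned or is held by an agent of lower priority (Gale and Shapley, 1962). For each draw, truth-telling is a dominant strategy (Dubins and Freedman, 1981; Roth, 1982). Hence $f$ is strategy-proof.

To verify ex-ante non-wastefulness, fix a profile. Let $\eta$ be the outcome of SD on $O\setminus\{a\}$ in the order $1,\ldots,n$, and let $Y_i$ be the set of objects left at $i$'s turn. For an outcome $\mu$ of $f$, let $Y_i^\mu$ be the set of objects in $O\setminus\{a\}$ that agents $1,\ldots,i-1$ do not hold under $\mu$.

By stability, an agent $i$ who does not hold $a$ receives her best acceptable object in $Y_i^\mu$, if there is one. The holder of $a$ prefers $a$ to every object that is left at her turn. Induction on $i$ shows that $Y_i^\mu$ consists of $Y_i$ and at most one further object, and that $Y_i^\mu=Y_i$ unless the holder of $a$ precedes $i$. In particular, every agent weakly prefers every outcome of $f$ to $\eta$.

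Now suppose that $o$ is unassigned under an outcome $\mu$, and that agent $i$ prefers $o$ to what she receives under some outcome of $f$. Then she prefers $o$ to $\eta_i$. If $o=a$, then $\mu=\eta$, which contradicts the stability of $\mu$. If $o\neq a$, then $o\in Y_i^\mu\setminus Y_i$. So $i$ does not hold $a$ and $Y_i^\mu=Y_i\cup\{o\}$. But then $i$ receives $o$ under $\mu$, a contradiction.

Finally, let all agents list the same $k$ objects in the same order, with $a$ last, and let $|T|=k$. At $R^T$, agents $1,\ldots,k-1$ receive the objects in $K\setminus\{a\}$, and each other agent receives $a$ with probability $1/(n-k+1)$. So any $n-k$ agents receive at least $(n-k)/(n-k+1)$ of $K$ in total. If $S\neq\emptyset$, then at $R^{T,S}$ a member of $T$ always holds $c$, and $K$ is fully assigned. So the agents outside $T$ receive at least one object in $K$.\qed

\section{Proof of Theorem \ref{cardinal}}

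Fix $c\notin K$ and let $D=O\setminus(K\cup\{c\})$, which is nonempty. We use rankings of the four forms $KDc$, $KcD$, $cKD$ and $cDK$. For instance, $KDc$ ranks $K$ above $D$ and $D$ above $c$. Agents with a ranking of the form $cDK$ are inactive, and there is a single group $N$.

Let $\kappa_i$ be agent $i$'s probability for $K$. Let $\gamma_i$ be her probability for $c$, except that $\gamma_i=0$ if she ranks $c$ last. Thus $w=1-\sum_i\gamma_i$ is the probability that $c$ is unassigned or goes to an agent who ranks it last.

\begin{lemma}\label{forms}
Let all rankings have these forms and let the lottery be sd-efficient. Then \emph{(B)} holds. If some agent ranks $c$ first, then $w=0$. Otherwise $w=(\sum_{i\in T}\kappa_i-|T|+1)_+$, where $T$ is the set of agents with a ranking of the form $KcD$.
\end{lemma}

\pf Every assignment in the support is Pareto efficient. Suppose that in such an assignment an active agent holds an object that she ranks below $K$. Then all of $K$ is held by active agents, for otherwise she could take an unassigned object in $K$ or swap with an inactive agent.

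With at most $k$ active agents this is impossible. So each of them holds an object in $K$, or holds $c$ and ranks it first. With more than $k$ active agents, if they do not hold all of $K$, then two of them hold objects outside $K$. One of these objects is in $D$, a contradiction. This proves (B).

If some agent ranks $c$ first, then by Pareto efficiency $c$ is assigned, and not to an agent who ranks it last. So $w=0$.

Otherwise, let $U$ be the expected number of members of $T$ who hold an object in $D$. Then $w-U=\sum_{i\in T}\kappa_i-|T|+1$. Suppose that $w>0$ and $U>0$. A member of $T$ can then exchange a small share of some $d\in D$ for a share of $c$ that is unassigned, or that is held by an agent who ranks $c$ last and receives $d$ in return. The new probabilities come from a lottery by the Birkhoff--von Neumann theorem. This contradicts sd-efficiency.\qed

\noindent\textbf{Proof of Theorem \ref{cardinal}.} Equation (\ref{sp}) is no longer available. We replace it by a discrete envelope argument, which yields (C) for negative $t$, and then pass to positive $t$ by analytic continuation.\medskip

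\noindent\underline{\textit{Step 1: Types.}} Let $h$ be even, and let $\xi_j=j/h$ for $j=0,\ldots,h$. Let $v^j$ be the utility function that equals $1-\xi_j$ on $K$, $\xi_j$ at $c$, and $0$ on $D$. Choose an injective $u^j$ that differs from $v^j$ by at most $h^{-2}$ at each object and has a ranking of the form
\[
\begin{array}{llll}
KDc & \text{if } j=0, & \qquad KcD & \text{if } 0<j<h/2,\\
cKD & \text{if } h/2\leq j<h, & \qquad cDK & \text{if } j=h.
\end{array}
\]
Use the same orders within $K$ and within $D$ for all $j$. Type $j$ reports $u^j$. We take $X=\{0,\ldots,h-1\}$ and $*=h$. By Lemma \ref{forms}, (A) and (B) hold.\medskip

\noindent\underline{\textit{Step 2: Condition (C) for $t\in(-1,0)$.}} Fix an agent and the types of the others. Write $(\kappa^j,\gamma^j)$ for her shares at type $j$, so that $\gamma^0=0$. Let $L_j(\xi)=(1-\xi)\kappa^j+\xi\gamma^j$, and let $d_j=\gamma^j-\kappa^j\in[-1,1]$ be its slope. The expectation of $v^j$ is $L_j(\xi_j)$ when she reports $u^j$, and it is at least $L_l(\xi_j)$ when she reports $u^l$. Strategy-proofness therefore gives
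\[
L_j(\xi_j)\geq L_l(\xi_j)-2h^{-2}\quad\text{for all }j,l.
\]
Hence $e_j:=L_{j+1}(\xi_{j+1})-L_j(\xi_{j+1})$ satisfies
\[
-2h^{-2}\leq e_j\leq2h^{-2}+(d_{j+1}-d_j)/h .
\]
It follows that $\sum_{j<h}|e_j|\leq\sum_{j<h}(e_j+4h^{-2})\leq8/h$.

Let $\psi_j=1-(1+t)\xi_j$. Then $\psi_0=1$, $\psi_h=-t$, and $\psi_j\geq|t|$ for all $j$. A direct computation gives
\[
\frac{L_{j+1}(\xi_{j+1})}{\psi_{j+1}}-\frac{L_j(\xi_j)}{\psi_j}=\frac{\gamma^j+t\kappa^j}{h\,\psi_j\psi_{j+1}}+\frac{e_j}{\psi_{j+1}}.
\]
The left sides for $j=0,\ldots,h-1$ sum to $-\gamma^h/t-\kappa^0$. Define
\[
\omega_j=\frac{t(1-t)}{h\,\psi_j\psi_{j+1}},\qquad\theta(0)=1-t+\omega_0,\qquad\theta(j)=\omega_j\quad(0<j<h).
\]
Summing over $j$ and multiplying by $t(1-t)$, we get
\[
\Big|\sum_{j<h}\theta(j)\,(\gamma^j+t\kappa^j)+(1-t)\gamma^h\Big|\leq\frac{16}{h}.
\]
Moreover, $\xi_{j+1}/\psi_{j+1}-\xi_j/\psi_j=1/(h\psi_j\psi_{j+1})$, so that
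\begin{equation}\label{mass}
\sum_{j<l}\omega_j=t(1-t)\,\xi_l/\psi_l .
\end{equation}
For $l=h$ this equals $-(1-t)$, so the weights $\theta$ sum to zero. All $\omega_j$ are negative, so $\sum_j|\theta(j)|\leq2(1-t)\leq4$. Thus (C) holds with $\varepsilon=16/h$.\medskip

\noindent\underline{\textit{Step 3: Continuation.}} By Lemma \ref{forms}, $w(\sigma)=0$ unless all types are below $h/2$. Define
\[
\Phi_h(t)=\sum_{\sigma\in\{0,\ldots,h/2-1\}^N}w(\sigma)\prod_{i\in N}\theta(\sigma_i),
\]
where only the weights depend on $t$. By Lemma \ref{algebra}, $\Phi_h(t)\to(1-t)^{n-k}$ as $h\to\infty$, for every $t\in(-1,0)$.

For complex $t$ with $|t|<1$ and for $j\leq h/2$, we have $|\psi_j|\geq(1-|t|)/2$. Hence $\sum_{j<h/2}|\theta(j)|\leq2+4/(1-|t|)^2$. Since $0\leq w\leq1$, the functions $\Phi_h$ are analytic on the open unit disc and locally bounded, uniformly in $h$. By Vitali's theorem, such a sequence converges to an analytic function on the whole disc as soon as it converges on a set with an accumulation point in the disc. Therefore $\Phi_h(t)\to(1-t)^{n-k}$ also for $t\in(0,1)$.\medskip

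\noindent\underline{\textit{Step 4: The profile.}} Fix $t\in(0,1)$ with $\binom n{k-1}(1-t)<1$. Now the weights $\theta(0),\ldots,\theta(h/2-1)$ are positive, and they sum to one by (\ref{mass}) with $l=h/2$. So $\Phi_h(t)$ is the expectation of $w$ when types are drawn independently from this distribution.

The probability that more than $n-k$ agents have type $0$ is at most $\binom n{k-1}\theta(0)^{n-k+1}$. Since $\theta(0)\to1-t$, this is smaller than $\Phi_h(t)$ for all large $h$. Hence there is a type profile with $w>0$ at which the set $T$ of agents with types in $\{1,\ldots,h/2-1\}$ has at least $k$ members, and all other agents have type $0$.

By Lemma \ref{forms}, $\sum_{i\in T}\kappa_i>|T|-1$. As $\sum_{i\in N}\kappa_i\leq k$, we conclude that $|T|=k$ and $\sum_{i\notin T}\kappa_i<1$. The agents outside $T$ report $u^0$, which is within $h^{-2}$ of the indicator of $K$.\qed

\section{Proof of Theorem \ref{zero}}

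Fix distinct objects $a$ and $b$, and a set $Z$ of three further objects. For $x_1,\ldots,x_4\in Z$, consider the profile
\[
R_1=(a,x_1),\quad R_2=(a,x_2),\quad R_3=(b,x_3),\quad R_4=(b,x_4),
\]
where all other lists are empty. Objects $a$ and $b$ are fully assigned, so $f_{1a}=1-f_{2a}$. By (\ref{sp}), this number depends on neither $x_1$ nor $x_2$, and we denote it by $p(x_3,x_4)$. Similarly, let $q(x_1,x_2)=f_{3b}=1-f_{4b}$.

Suppose that all values of $p$ and $q$ lie strictly between $0$ and $1$. Fix $x\in Z$ and $y,z\in Z\setminus\{x\}$, and let
\[
P=p(x,y),\quad P'=p(y,x),\quad Q=q(x,z),\quad Q'=q(z,x).
\]
Apply Theorem \ref{identity} to the groups $\{1,2\}$ and $\{3,4\}$ with $j_1=j_2=1$ and spare object $x$. Use the fallback lists $Z_1=Z_2=(z)$ and $Z_3=Z_4=(y)$, with all $Z_i'$ empty. The members of $T$ receive their first choices with the following probabilities:
\[
\begin{array}{c|cccc}
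T & \{1,3\} & \{1,4\} & \{2,3\} & \{2,4\}\\ \hline
 & (P,Q) & (P',1-Q) & (1-P,Q') & (1-P',1-Q')
\end{array}
\]
For $\alpha,\beta\in(0,1)$ we have $(\alpha+\beta-1)_+<\alpha\beta$. So Theorem \ref{identity} and (\ref{kink}) give
\begin{align*}
1&<PQ+P'(1-Q)+(1-P)Q'+(1-P')(1-Q')\\
&=1+(P-P')(Q-Q').
\end{align*}
Thus $p(x,y)-p(y,x)$ is nonzero and has the same sign as $q(x,z)-q(z,x)$. Keeping $z$ fixed and varying $y$, we see that this sign depends only on $x$. Exchanging $x$ and $y$ reverses the sign. So any two elements of $Z$ have opposite signs, which is impossible as $|Z|=3$.

Hence at one of these profiles, one of the four agents has probability zero for her first choice. Let her copy the list of her partner. By (\ref{sp}) her probability is still zero, so her partner receives the object with probability one.\qed

\section{Proof of Theorem \ref{one}}

Let $\pi_i=f_{iK}(R)$ and $k=|K|$. In case (i), truncate all lists after $K$ and choose any $c\notin K$. This gives a segmented profile, and by bounded invariance $f_{iK}(R^T)=\pi_i$ for all $i$ and $T$.

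In case (ii), take $Z_i=(z_i)$ and let $Z_i'$ be empty, so that $R^\emptyset=R$. The profile $R^{\{j\}}$ arises from $R$ by exchanging the names of $z_j$ and $c$. By (\ref{sp}) and neutrality, $f_{iK}(R^{\{i,j\}})=f_{iK}(R^{\{j\}})=\pi_i$ for all distinct $i,j\in G$.

In both cases, sum the identity of Theorem \ref{identity} over all $(j_s)$ with $\sum_sj_s=2$. Together with (\ref{kink}), this gives
\begin{equation}\label{pairs}
\sum_{\{i,j\}\subseteq G}(\pi_i+\pi_j-1)_+=\binom k2 .
\end{equation}

Since $K$ is fully assigned, $\sum_{i\in G}\pi_i=k$. So $H=\sum_{i\in F}\pi_i$ is an integer, with $1\leq H\leq|F|-1$ if $F\neq\emptyset$. Suppose that $2\leq H\leq|F|-2$. The vector $(\pi_i)_{i\in F}$ lies in the relative interior of the polytope $\{x\in[0,1]^F:\sum_ix_i=H\}$. The vertices of this polytope are the indicators of the $H$-element subsets of $F$. So $(\pi_i)_{i\in F}$ is a convex combination of all these indicators with strictly positive weights.

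Draw a subset with these weights and add the agents with $\pi_i=1$. This gives a random $k$-element set $W\subseteq G$ with $\Pr(i\in W)=\pi_i$. For each pair of agents,
\[
\Pr(i,j\in W)=\pi_i+\pi_j-1+\Pr(i,j\notin W)\geq(\pi_i+\pi_j-1)_+ .
\]
For $i,j\in F$ the inequality is strict, because both probabilities are positive. The left sides sum to $\binom k2$, which contradicts (\ref{pairs}). Hence $H=1$ or $H=|F|-1$.\qed

Finally, consider a strategy-proof, sd-efficient and boundedly invariant ordinal mechanism in the model of Section \ref{acceptable}. For $k=n-1$ the conclusion of Theorem \ref{one}(i) is immediate, so let $k\leq n-2$. Keep each agent's order within $K$, and let the types $0,1,2,*$ be rankings of the forms $KDc$, $KcD$, $cKD$, $cDK$.

Lemma \ref{forms} gives (A) and (B), and (\ref{three}) gives (C) with $\varepsilon=0$. As in the proof of Theorem \ref{identity}, the values of $w$ therefore sum to $\binom k2$ over the profiles with two agents of type $1$ and all others of type $0$. Bounded invariance and Lemma \ref{forms} turn this into (\ref{pairs}). The rest of the proof, and the proof of Corollary \ref{corrank}, are unchanged.

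\section*{References}
\begin{description}
\item Anno, Hidekazu (2024): Note on Gale's conjecture in one-sided matching problems. Discussion Paper 1390, Department of Policy and Planning Sciences, University of Tsukuba.
\item Basteck, Christian and Lars Ehlers (2025): On the (constrained) efficiency of strategy-proof random assignment. Econometrica 93:569--595.
\item Basteck, Christian and Lars Ehlers (2026): Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.
\item Ben Zaquen, Maor and Ron Holzman (2026): The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
\item Bogomolnaia, Anna and Eun Jeong Heo (2012): Probabilistic assignment of objects: Characterizing the serial rule. Journal of Economic Theory 147:2072--2082.
\item Bogomolnaia, Anna and Herv\'e Moulin (2001): A new solution to the random assignment problem. Journal of Economic Theory 100:295--328.
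\item Bogomolnaia, Anna and Herv\'e Moulin (2015): Size versus fairness in the assignment problem. Games and Economic Behavior 90:119--127.
\item Chang, Hee-In and Youngsub Chun (2017): Probabilistic assignment of indivisible objects when agents have the same preferences except the ordinal ranking of one object. Mathematical Social Sciences 90:80--92.
\item Che, Yeon-Koo and Fuhito Kojima (2010): Asymptotic equivalence of probabilistic serial and random priority mechanisms. Econometrica 78:1625--1672.
\item Cs\'aji, Gergely and Bal\'azs Pej\'o (2026): Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.
\item Dubins, Lester E. and David A. Freedman (1981): Machiavelli and the Gale--Shapley algorithm. American Mathematical Monthly 88:485--494.
\item Erdil, Aytek (2014): Strategy-proof stochastic assignment. Journal of Economic Theory 151:146--162.
\item Filos-Ratsikas, Aris, S{\o}ren K. S. Frederiksen and Jie Zhang (2014): Social welfare in one-sided matchings: Random priority and beyond. Proceedings of SAGT 2014; arXiv:1403.1508.
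\item Gale, David and Lloyd S. Shapley (1962): College admissions and the stability of marriage. American Mathematical Monthly 69:9--15.
\item Heo, Eun Jeong, Vikram Manjunath and Samson Alva (2025): Unambiguous efficiency of random allocations. Working paper.
\item Hylland, Aanund and Richard Zeckhauser (1979): The efficient allocation of individuals to positions. Journal of Political Economy 87:293--314.
\item Krysta, Piotr, David Manlove, Baharak Rastegari and Jinshan Zhang (2019): Size versus truthfulness in the house allocation problem. Algorithmica 81:3422--3463.
\item Martini, Giorgio (2016): Strategy-proof and fair assignment is wasteful. Games and Economic Behavior 98:172--179.
\item Nesterov, Alexander S. (2017): Fairness and efficiency in strategy-proof object allocation mechanisms. Journal of Economic Theory 170:145--168.
\item Roth, Alvin E. (1982): The economics of matching: Stability and incentives. Mathematics of Operations Research 7:617--628.
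\item Svensson, Lars-Gunnar (1999): Strategy-proof allocation of indivisible goods. Social Choice and Welfare 16:557--567.
\item Walker, Mark (1980): On the nonexistence of a dominant strategy mechanism for making optimal public decisions. Econometrica 48:1521--1540.
\item Zhou, Lin (1990): On a conjecture by Gale about one-sided matching problems. Journal of Economic Theory 52:123--135.
\end{description}

\end{document}
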